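\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\idtype}{\rightsquigarrow}
\newcommand{\at}{\mathbin{@}}
\newcommand{\coe}{\mathit{coe}}
\newcommand{\Path}{\mathit{Path}}
\newcommand{\pth}{\mathit{path}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\wUA}{\mathit{wUA}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Ho}{\mathit{Ho}}
\newcommand{\Mod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\we}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cell}[1]{#1\text{-}\mathrm{cell}}
\newcommand{\cof}[1]{#1\text{-}\mathrm{cof}}
\newcommand{\inj}[1]{#1\text{-}\mathrm{inj}}

\begin{document}

\title[The Model Structure on Models of a Type Theory]
{A Short Construction of the Model Structure on Models of a Type Theory}
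\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Isaev showed that the models of a regular dependent type theory with an interval, path types and weak univalence form a model category.
We give a short self-contained proof of this theorem, with the same hypotheses and the same generating maps.
Its main step deforms the free equivalence of types onto the identity by two homotopies.
\end{abstract}

\maketitle

\section{Introduction}

A morphism between models of an intensional type theory is regarded as an equivalence when types and terms can be lifted along it up to homotopy.
To compare type theories with $\infty$-categories, one would like these morphisms to be the weak equivalences of a model structure.
For certain theories with identity types, Kapulkin and Lumsdaine \cite{kap-lum} obtained a left semi-model structure.
For theories with an interval type, Isaev \cite{alg-models} obtained a full model structure.
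It exists on the category $\Mod{T}$ of models of any regular theory $T$ under $\coe_1 + \sigma + \Path + \wUA$, whatever other operations and axioms $T$ has.

The purpose of this paper is to give a simpler proof of Isaev's result \cite[Theorem~3.9]{alg-models}, which is theorem~\ref{thm:main} below.
The difficult point is that freely adjoining to a model a type $B$, together with an equivalence to an old type $A$, must not change its homotopy type.
The original proof, which is the only one we know, handles this in three stages.
It compares equivalences with families of types over the interval by a calculus of squares \cite[Lemmas 2.1, 2.2 and 3.8]{alg-models}.
It describes pushouts of models syntactically, and deforms the model with a freely adjoined family by recursion on raw terms, checking that derivability is preserved \cite[Section~3.1 and Lemma~3.7]{alg-models}.
Finally, after a separate argument with local fillers for freely adjoined paths \cite[Lemma~3.6]{alg-models}, it applies the existence criterion of \cite{f-model-structures}.

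We use none of these.
Instead, we contract the free equivalence directly (lemma~\ref{lem:contraction}).
Weak univalence deforms the map $A \to B$ to the identity of $A$.
The inverses and their witnesses follow this deformation by a lifting property, and we never need to know where they end up:
an inverse of the identity, on either side, is just a path ending at a variable, and any such path can be shrunk.
Both homotopies are constant on $A$, so they pass to pushouts by the universal property.
The remaining axioms are then checked as for topological spaces.
Apart from generalities on essentially algebraic theories, the only result we quote is the standard recognition theorem for cofibrantly generated model categories.

Several ingredients are borrowed.
The generating maps, the cylinders and the path object are those of \cite{alg-models},
and lemmas \ref{lem:interval} and \ref{lem:extension} are shortened forms of the constructions of connections and local coercions given there.
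Reducing an equivalence to the identity in order to recognize its inverses as based paths is a familiar device; see the proof of \cite[Lemma~4.1.1]{hottbook}.
Pushouts of deformation retracts play the same role for spaces \cite[Section~2.4]{hovey} and for strict $\omega$-categories \cite{folk}.
The sets that replace homotopy groups are instances of Henry's $\pi$-setoids \cite[Appendix~A.2]{henry},
and the last step in the verification of the axioms repeats \cite[Proposition~3.1]{f-model-structures}.

Section~\ref{sec:theories} recalls the rules and proves three lemmas inside a single model.
Section~\ref{sec:model-structure} studies the weak equivalences, contracts the cylinders and deduces the theorem.

\section{Type theories with an interval}
\label{sec:theories}

This section fixes the hypotheses and collects the constructions that take place inside one model.
We use named variables and suppress weakening.
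If $D$ depends on a variable $i$, then $D(e)$ is the result of substituting $e$ for $i$.
The sign $=$ always means equality of elements of a model, that is, judgmental equality.

\subsection{Rules}

A type theory in the sense of \cite{alg-tt} is a finitary essentially algebraic theory, presented in partial Horn logic \cite{PHL}.
For each $n$, it has a sort of contexts of length $n$ and a sort of terms in such contexts; a type $\Gamma \vdash A$ is identified with the context $\Gamma, A$.
A model is a contextual category with further operations and predicates, and morphisms preserve all of this strictly.
As for any such theory, $\Mod{T}$ is complete and cocomplete, its filtered colimits are computed sortwise, and models can be presented by generators and relations \cite{LPC,PHL}.
We write $F(\ldots)$ for the model freely generated by the displayed data.

In a \emph{regular} theory, the operations, predicates and axioms are available over every context, and substitution commutes with the operations and preserves the predicates.
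Thus the contexts $\Gamma, \Delta$ of a model $X$ that begin with a fixed $\Gamma$, with their types and terms, form a model $X/\Gamma$,
and substitution along $\Gamma' \to \Gamma$ is a morphism of models $X/\Gamma \to X/\Gamma'$.

From now on, $T$ is a regular theory under $\coe_1 + \sigma + \Path + \wUA$.
So there is a closed type $I$ with terms $0, 1 : I$ (called $\mathit{left}$ and $\mathit{right}$ in \cite{alg-models}), and the following hold over every context of every model.

\begin{description}
\item[$\coe_1$] For a type $i : I \vdash D$ and terms $d : D(0)$ and $j : I$, there is a term $\coe(\lambda i.\,D, d, j) : D(j)$, and $\coe(\lambda i.\,D, d, 0) = d$.

\item[$\sigma$] If $D$ does not depend on $i$, then $\coe(\lambda i.\,D, d, 1) = d$.

\item[$\Path$] For a type $i : I \vdash D$ and terms $d_0 : D(0)$ and $d_1 : D(1)$, there is a type $\Path(\lambda i.\,D, d_0, d_1)$.
Its terms $q$ correspond to the terms $i : I \vdash h : D$ with $h(0) = d_0$ and $h(1) = d_1$,
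by mutually inverse operations $q \mapsto q \at i$ and $h \mapsto \pth(\lambda i.\,h)$.
When $D$ is constant, we write $d_0 \idtype d_1$ for this type.
We put $\refl(d) = \pth(\lambda i.\,d)$.

\item[$\wUA$] Suppose given terms $x : A \vdash b : B$ and $y : B \vdash a : A$, and paths $a(b(x)) \idtype x$ and $b(a(y)) \idtype y$.
Then there is a type $i : I \vdash H$ such that
\begin{equation}
\label{eq:line}
H(0) = A, \qquad H(1) = B, \qquad \coe(\lambda i.\,H, x, 1) = b(x).
\end{equation}
\end{description}
In \cite{alg-models}, the type $H$ is called $\mathit{iso}$, and $\coe(-,-,1)$ is also written $\coe_0$.

\subsection{Homotopies and equivalences}

Let $X$ be a model and $\Gamma$ a context of $X$.
Terms $a, a' : A$ over $\Gamma$ are \emph{homotopic} if there is a term $j : I \vdash h : A$ with $h(0) = a$ and $h(1) = a'$, or equivalently if $a \idtype a'$ has a term.
An \emph{equivalence} between types $A$ and $B$ over $\Gamma$ consists of five terms:
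\begin{equation}
\label{eq:equiv}
\begin{gathered}
x : A \vdash b : B, \qquad y : B \vdash a_1 : A, \qquad y : B \vdash a_2 : A, \\
x : A \vdash q_1 : a_1(b(x)) \idtype x, \qquad y : B \vdash q_2 : b(a_2(y)) \idtype y.
\end{gathered}
\end{equation}

\begin{lem}
\label{lem:ho}
Homotopy of terms is an equivalence relation.
The types over $\Gamma$ and the homotopy classes of terms $x : A \vdash b : B$ form a category $\Ho_X(\Gamma)$ under substitution.
A term $b$ is invertible in $\Ho_X(\Gamma)$ if and only if it is part of an equivalence, and in this case some type $H$ satisfies \eqref{eq:line}.
\end{lem}
\begin{proof}
Homotopy is reflexive.
If $h$ is a homotopy from $a$ to $a'$ and $q : a \idtype a''$, then $\coe(\lambda j.\,h(j) \idtype a'', q, 1) : a' \idtype a''$.
This gives symmetry and transitivity.
If $h(x,j)$ is a homotopy from $b$ to $b'$ and $h'(y,j)$ is a homotopy from $d$ to $d'$, then $h'(h(x,j),j)$ is a homotopy from $d(b)$ to $d'(b')$.
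So composition is well defined.
The data \eqref{eq:equiv} say that $b$ has a left inverse and a right inverse in $\Ho_X(\Gamma)$.
In any category, this holds exactly when there is a two-sided inverse, and then $\wUA$ applies.
\end{proof}

\subsection{Extension from an endpoint}

We first contract the interval onto each of its endpoints.

\begin{lem}
\label{lem:interval}
There are terms $c_0(i,j)$, $c_1(i,j)$, $\neg j$ and $i \wedge j$ of type $I$, in variables $i,j : I$, such that for $e \in \{0,1\}$
\begin{gather*}
c_e(i,0) = i, \qquad c_e(i,1) = e, \qquad c_e(e,j) = e, \\
\neg 0 = 1, \qquad \neg 1 = 0, \qquad i \wedge 0 = 0 \wedge j = 0, \qquad i \wedge 1 = i.
\end{gather*}
\end{lem}
\begin{proof}
Three of the terms are given by
\[ c_0(i,j) = \coe(\lambda k.\,k \idtype 0, \refl(0), i) \at j, \qquad \neg j = c_0(1,j), \qquad i \wedge j = c_0(i, \neg j). \]
For the fourth, consider the family
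\[ D(k) = \Path\bigl(\lambda i.\,(i \wedge k) \idtype (1 \wedge k),\ \pth(\lambda j.\,j \wedge k),\ \refl(1 \wedge k)\bigr). \]
The type $D(0)$ has the term $\refl(\refl(0))$.
Hence $\coe$ yields a term $d$ of type $D(1) = \Path(\lambda i.\,i \idtype 1, \pth(\lambda j.\,j), \refl(1))$.
Put $c_1(i,j) = (d \at i) \at j$.
\end{proof}

Transport along these contractions extends types and terms from an endpoint to the whole interval.
This is the only use of the rule $\sigma$.

\begin{lem}
\label{lem:extension}
Let $i : I, \Delta$ be a context, and let $e \in \{0,1\}$.
\begin{enumerate}
\item Every type $\Delta(e) \vdash A$ is the restriction to $i = e$ of a type over $i : I, \Delta$.
\item For every type $i : I, \Delta \vdash H$, every term $\Delta(e) \vdash a : H(e)$ is the restriction to $i = e$ of a term of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Let the entries of $\Delta$ be $z_m : B_m(i, z_{<m})$ for $1 \leq m \leq n$.
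By recursion on $m$, we define terms
\[ i : I, \Delta, j : I \vdash w_m(j) : B_m(c_e(i,j), w_{<m}(j)) \]
which become $z_m$ under each of the substitutions $j := 0$ and $i := e$.
Put
\[ w_m(j) = \coe\bigl(\lambda k.\,B_m(c_e(i, j \wedge k), w_{<m}(j \wedge k)),\ z_m,\ 1\bigr). \]
The family in this formula is $B_m(i, z_{<m})$ at $k = 0$ and is the required type at $k = 1$, so $w_m(j)$ is well typed.
The substitutions $j := 0$ and $i := e$ turn the family into $B_m(i, z_{<m})$ and $B_m(e, z_{<m})$ respectively.
Neither depends on $k$, so $\sigma$ gives $z_m$ in both cases.

The tuple $w(1)$ is a substitution from $i : I, \Delta$ to $\Delta(e)$ which is the identity at $i = e$.
So the type $A(w(1))$ proves (1).
For (2), take
\[ \coe\bigl(\lambda k.\,H(c_e(i, \neg k), w(\neg k)),\ a(w(1)),\ 1\bigr) : H(i,z). \]
At $i = e$ the family is the constant $H(e,z)$, so this term restricts to $a$ by $\sigma$.
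\end{proof}

\section{The model structure}
\label{sec:model-structure}

We now pass to the category $\Mod{T}$.
For a set $\mathcal{K}$ of maps, $\inj{\mathcal{K}}$ is the class of maps with the right lifting property with respect to $\mathcal{K}$,
$\cof{\mathcal{K}}$ is the class of maps with the left lifting property with respect to $\inj{\mathcal{K}}$,
and $\cell{\mathcal{K}} \subseteq \cof{\mathcal{K}}$ is the class of transfinite composites of pushouts of maps in $\mathcal{K}$.

\subsection{Cylinders and path objects}
\label{sec:data}

Let $\I$ consist of the following maps $\iota : U \to V$, for contexts $\Gamma$ of every length:
\[ F(\Gamma) \to F(\Gamma \vdash A), \qquad F(\Gamma \vdash A) \to F(\Gamma \vdash a : A). \]
A pushout of such a map freely adjoins a type or a term.
Each $U$ and each $V$ is free on one element, hence finitely presentable.
Each is reached from the initial model, which is free on the empty context, by a finite composite of maps in $\I$.
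In both cases, a map $U \to X$ is the same thing as a context of $X$ of a given length.

Each $\iota$ has a cylinder $C$, with maps $\iota_0, \iota_1 : V \to C$ and $r : C \to V$ such that $\iota_0 \iota = \iota_1 \iota$ and $r \iota_0 = r \iota_1 = \id$.
\begin{itemize}
\item If $\iota$ adjoins a type, then $C$ is free on types $A$ and $B$ over $\Gamma$ and an equivalence \eqref{eq:equiv}.
The maps $\iota_0$ and $\iota_1$ pick out $A$ and $B$.
The map $r$ sends $A, B$ to $A$, the terms $b, a_1, a_2$ to the variable $x$, and $q_1, q_2$ to $\refl(x)$.
\item If $\iota$ adjoins a term, then $C$ is free on $\Gamma \vdash A$ and $\Gamma, j : I \vdash h : A$.
Here $\iota_e(a) = h(e)$ and $r(h) = a$.
\end{itemize}
The map $[\iota_0,\iota_1] : V \amalg_U V \to C$ lies in $\cell{\I}$: it adjoins five terms in the first case, and one term of a path type in the second.
Let $\J$ be the set of all the maps $\iota_0$.
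Since $V \to V \amalg_U V$ is a pushout of $\iota$, we have $\J \subseteq \cell{\I}$.

For $v, v' : V \to X$, write $v \sim_\iota v'$ if there is a map $C \to X$ restricting to $v$ along $\iota_0$ and to $v'$ along $\iota_1$.
Let $\we$ be the class of maps $f : X \to Y$ with the following property:
for all $\iota \in \I$, $u : U \to X$ and $v : V \to Y$ with $v \iota = f u$, there is $v' : V \to X$ with $v' \iota = u$ and $f v' \sim_\iota v$.
Since $\sim_\iota$ is reflexive, $\inj{\I} \subseteq \we$.

The path object of $X$ is $P(X) = X/(i : I)$.
It is functorial in $X$.
Weakening and the substitutions $i := 0$, $i := 1$ and $i := \neg i$ give natural morphisms
\[ t : X \to P(X), \qquad p_0, p_1 : P(X) \to X, \qquad s : P(X) \to P(X) \]
such that $p_e t = \id$, $p_e s = p_{1-e}$ and $s t = t$.
Lemma~\ref{lem:extension} says precisely that
\begin{equation}
\label{eq:endpoints}
p_0, p_1 \in \inj{\I}.
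\end{equation}

A map $G : Z \to P(X)$ is a \emph{right homotopy} from $p_0 G$ to $p_1 G$.
Given $z : Z' \to Z$, it is \emph{constant on $Z'$} if $G z = t p_0 G z$.
We write $f \simeq g$ if a finite chain of right homotopies leads from $f$ to $g$, and we add ``rel $Z'$'' if all of them are constant on $Z'$.
Both relations are symmetric because of $s$.

\subsection{Weak equivalences}

For $\iota \in \I$ and $u : U \to X$, let
\[ \pi_\iota(X,u) = \{\, v : V \to X \mid v \iota = u \,\} / \sim_\iota. \]
By lemma~\ref{lem:ho}, $\sim_\iota$ is an equivalence relation, and this is either the set of isomorphism classes of $\Ho_X(\Gamma)$ or the set of homotopy classes of terms of a type.
A map $f : X \to Y$ induces functions $f_* : \pi_\iota(X,u) \to \pi_\iota(Y,fu)$.
By definition, $f \in \we$ if and only if all of them are surjective.

\begin{lem}
\label{lem:bijective}
If $f \in \we$, then all the functions $f_*$ are bijective.
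\end{lem}
\begin{proof}
Let $a, a' : A$ be terms with homotopic images.
Then $f(a \idtype a')$ has a term, so $a \idtype a'$ has a term by surjectivity.
Thus $f$ is bijective on homotopy classes of terms.
In particular, each functor $\Ho_X(\Gamma) \to \Ho_Y(f(\Gamma))$ is fully faithful, and hence injective on isomorphism classes.
\end{proof}

\begin{lem}
\label{lem:right-left}
Let $\iota \in \I$ and $v, v' : V \to X$. If $v \simeq v'$ rel $U$, then $v \sim_\iota v'$.
\end{lem}
\begin{proof}
We may assume that there is a single right homotopy $G$ from $v$ to $v'$, constant on $U$.
The maps $t v$ and $G$ agree on $U$ and have the same composite with $p_0$.
Since $p_0 \in \we$, lemma~\ref{lem:bijective} gives $t v \sim_\iota G$.
Now compose with $p_1$.
\end{proof}

\begin{lem}
\label{lem:contexts}
Let $f : X \to Y$ be in $\we$, and let $U$ be the domain of a map in $\I$.
For every $u : U \to Y$, there is $u' : U \to X$ with $f u' \simeq u$.
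\end{lem}
\begin{proof}
We regard $u$ as a context and use induction on its length.
The empty context is in the image of $f$.
Let $u = (\Gamma, A)$, and suppose that $\Gamma \simeq f(\Gamma')$.
Extending the type along each homotopy of this chain in turn by \eqref{eq:endpoints}, we get $(\Gamma, A) \simeq (f(\Gamma'), B)$ for some $B$.
Since $f \in \we$, there is a type $A'$ over $\Gamma'$ with $f(A')$ equivalent to $B$.
The type $H$ of lemma~\ref{lem:ho} gives a right homotopy from $f(\Gamma', A')$ to $(f(\Gamma'), B)$.
\end{proof}

\begin{prop}
\label{prop:we}
The class $\we$ has the 2-out-of-3 property and is closed under retracts and transfinite composition.
\end{prop}
\begin{proof}
Let $f : X \to Y$ and $g : Y \to Z$.
If $g \in \we$, then lemma~\ref{lem:bijective} shows that $f \in \we$ if and only if $g f \in \we$.
Suppose that $f, g f \in \we$.
Then $g_*$ is bijective at every base point of the form $f u'$.
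By lemma~\ref{lem:contexts}, it remains to see that bijectivity of $g_*$ is invariant under a right homotopy $G : U \to P(Y)$ of base points.
This follows from the commutative diagram
\[ \xymatrix{
\pi_\iota(Y, p_0 G) \ar[d]_{g_*} & \pi_\iota(P(Y), G) \ar[l] \ar[r] \ar[d]^{P(g)_*} & \pi_\iota(Y, p_1 G) \ar[d]^{g_*} \\
\pi_\iota(Z, g p_0 G)            & \pi_\iota(P(Z), P(g) G) \ar[l] \ar[r]             & \pi_\iota(Z, g p_1 G)
} \]
whose horizontal maps are induced by $p_0, p_1 \in \we$ and are therefore bijective.

Closure under retracts holds because a retract of a surjection is a surjection.
Finally, let $(X_\alpha)$ be a continuous chain with successor maps in $\we$.
We show by induction that $X_0 \to X_\beta$ is in $\we$.
Successor steps follow by composition.
If $\beta$ is a limit, then a square from $\iota$ to $X_0 \to X_\beta$ factors through $X_0 \to X_\alpha$ for some $\alpha < \beta$, since $U$ and $V$ are finitely presentable.
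A lift up to $\sim_\iota$ at stage $\alpha$ is also one at stage $\beta$.
\end{proof}

\subsection{Trivial cofibrations}

The next lemma is the main step of the proof.

\begin{lem}
\label{lem:contraction}
For every $\iota_0 : V \to C$ in $\J$, we have $\id_C \simeq \iota_0 r$ rel $V$.
\end{lem}
\begin{proof}
We specify maps into $P(C)$ by their values on generators, which are elements of $C$ depending on an additional variable $i : I$.
The generators $\Gamma$ and $A$ are always sent to their weakenings.

If $\iota$ adjoins a term, send $h(j)$ to $h(c_0(j,i))$.
This is $h(j)$ at $i = 0$ and $h(0)$ at $i = 1$, so we get a right homotopy from $\id_C$ to $\iota_0 r$.
It is constant on $V$ because $c_0(0,i) = 0$.

Now suppose that $\iota$ adjoins a type.
We use two homotopies.
Both are constant on $V$, since $V$ is generated by $\Gamma \vdash A$.

\emph{The first homotopy deforms $b$ to the identity.}
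By lemma~\ref{lem:ho}, there is a type $H$ in $C$ satisfying \eqref{eq:line}.
Let $E$ be the model that is free on $\Gamma$, $A$, $B$ and $b$ only, and define $E \to P(C)$ by
\[ B \mapsto H(i), \qquad b \mapsto \coe(\lambda k.\,H(k), x, i). \]
By \eqref{eq:line}, the following square commutes:
\[ \xymatrix{
E \ar[r] \ar[d]                & P(C) \ar[d]^{p_1} \\
C \ar@{=}[r] \ar@{-->}[ur]^{G} & C
} \]
The left map freely adjoins the four terms $a_1, a_2, q_1, q_2$, so \eqref{eq:endpoints} provides a lift $G$.
It is a right homotopy from $p_0 G$ to $\id_C$.
The map $p_0 G$ sends $B$ to $A$ and $b$ to $x$.
Therefore, for both $m = 1$ and $m = 2$, it sends $a_m$ and $q_m$ to terms of the form
\[ \Gamma, x : A \vdash a'_m : A, \qquad \Gamma, x : A \vdash q'_m : a'_m \idtype x. \]

\emph{The second homotopy shrinks these two paths.}
Define $C \to P(C)$ by
\[ B \mapsto A, \qquad b \mapsto x, \qquad a_m \mapsto q'_m \at c_1(0,i), \qquad q_m \mapsto \pth(\lambda j.\,q'_m \at c_1(j,i)). \]
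The image of $q_m$ starts at the image of $a_m$ and ends at $q'_m \at c_1(1,i) = q'_m \at 1 = x$, so the assignment is well typed.
Since $c_1(j,0) = j$, at $i = 0$ we recover $a'_m$ and $q'_m$.
Since $c_1(j,1) = 1$, at $i = 1$ we get $x$ and $\refl(x)$.
So this is a right homotopy from $p_0 G$ to $\iota_0 r$.
\end{proof}

\begin{prop}
\label{prop:cell}
$\cell{\J} \subseteq \we$.
\end{prop}
\begin{proof}
By proposition~\ref{prop:we}, it suffices to treat a single pushout
\[ \xymatrix{
V \ar[r]^{w} \ar[d]_{\iota_0} & X \ar[d]^{f} \\
C \ar[r]_{g}                  & Y.
} \]
The map $\rho = [\id_X, w r] : Y \to X$ is a retraction of $f$.
If $G : C \to P(C)$ satisfies $G \iota_0 = t \iota_0$, then $P(g) G \iota_0 = t g \iota_0 = t f w$.
Hence $[t f, P(g) G] : Y \to P(Y)$ is defined.
It is a right homotopy from $[f, g p_0 G]$ to $[f, g p_1 G]$, constant on $X$.
Applying this to the chain of lemma~\ref{lem:contraction}, we obtain
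\[ \id_Y = [f, g] \simeq [f, g \iota_0 r] = f \rho \quad \text{rel } X. \]
Now let $\iota' : U' \to V'$ be in $\I$, and let $u : U' \to X$ and $v : V' \to Y$ satisfy $v \iota' = f u$.
Then $\rho v \iota' = u$ and $f \rho v \simeq v$ rel $U'$.
By lemma~\ref{lem:right-left}, $f \rho v \sim_{\iota'} v$.
Thus $f \in \we$.
\end{proof}

\subsection{The theorem}

We use the recognition theorem \cite[Theorem~2.1.19]{hovey} in the following form.
Let $\I$ and $\J$ be sets of maps with finitely presentable domains in a complete and cocomplete category.
Let $\we$ be a class of maps that has the 2-out-of-3 property and is closed under retracts.
Suppose that
\begin{equation}
\label{eq:recognition}
\cell{\J} \subseteq \we \cap \cof{\I}, \qquad \inj{\I} = \we \cap \inj{\J}.
\end{equation}
Then there is a model structure with weak equivalences $\we$, generating cofibrations $\I$ and generating trivial cofibrations $\J$.

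In \cite{alg-models}, Theorem~3.9 is phrased as the assertion that $\I$, $\J$ and $P$ satisfy the hypotheses of an existence criterion (Theorem~3.5 there).
Part (1) below is the conclusion of that criterion, and part (2) gives its hypotheses.

\begin{thm}
\label{thm:main}
Let $T$ be a regular theory under $\coe_1 + \sigma + \Path + \wUA$.
\begin{enumerate}
\item The category $\Mod{T}$ has a cofibrantly generated model structure with generating cofibrations $\I$, generating trivial cofibrations $\J$ and weak equivalences $\we$.
All of its objects are fibrant.
\item The domains and codomains of the maps in $\I$ are cofibrant and finitely presentable, and each $[\iota_0,\iota_1]$ is a cofibration through which the codiagonal factors.
The path object $P$ is functorial, with a reflexivity map $t$ and a symmetry $s$, and $p_0 \in \inj{\I}$.
If $f : X \to Y$ is in $\cell{\J}$ and $U$ is the domain of a map in $\I$, then every map $U \to Y$ lifts along $f$ up to $\simeq$.
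\end{enumerate}
\end{thm}
\begin{proof}
By proposition~\ref{prop:we}, the model structure exists once \eqref{eq:recognition} is checked.
From $\J \subseteq \cell{\I}$ we get $\cell{\J} \subseteq \cof{\I}$ and $\inj{\I} \subseteq \inj{\J}$.
We have already noted that $\inj{\I} \subseteq \we$, and $\cell{\J} \subseteq \we$ is proposition~\ref{prop:cell}.

For the remaining inclusion, let $f : X \to Y$ be in $\we \cap \inj{\J}$, and let $v \iota = f u$ be a lifting problem with $\iota \in \I$.
Since $f \in \we$, there are $v' : V \to X$ and $g : C \to Y$ with $v' \iota = u$, $g \iota_0 = f v'$ and $g \iota_1 = v$.
Since $f \in \inj{\J}$, there is $g' : C \to X$ with $g' \iota_0 = v'$ and $f g' = g$.
Then $g' \iota_1 \iota = u$ and $f g' \iota_1 = v$, so $f \in \inj{\I}$.

Every map in $\J$ has the retraction $r$, so every object is fibrant.
This proves (1).
The last assertion of (2) follows from proposition~\ref{prop:cell} and lemma~\ref{lem:contexts}, and the others were established in subsection~\ref{sec:data}.
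\end{proof}

\end{document}
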